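\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}

\title{A short proof of the characterization of decisive degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A degree sequence is decisive if the polytope of its fractional realizations has only integral vertices. Barrus characterized these sequences by forbidden configurations, by forbidden induced subgraphs, and by the structure of their realizations. We give a short proof of all these characterizations. One lemma, on two vertices outside an induced $2K_2$, replaces the original case analysis, and one counting inequality replaces the use of 2-switches and the canonical decomposition. The same tools give the characterization in terms of Erd\H{o}s--Gallai equalities.
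\end{abstract}

\section{Introduction}

Fix a graphic list $d=(d_1,\dots,d_n)$, that is, the list of vertex degrees of some simple graph. The simple graphs on $[n]=\{1,\dots,n\}$ in which every vertex $i$ has degree $d_i$ are the \emph{realizations} of $d$. Identifying each with the indicator vector of its edge set, we may view them as the integer solutions of
\[
\sum_{j\neq i} h_{ij}=d_i \quad (i\in[n]), \qquad 0\le h_{ij}\le 1,
\]
where there is one variable $h_{ij}$ for each unordered pair. The real solutions are the \emph{fractional realizations} of $d$, and they form a polytope $P(d)$. Every realization is a vertex of $P(d)$, but there may be other vertices. For instance, two disjoint triangles with all edges labeled $1/2$ give one when $d=(1,1,1,1,1,1)$.

Barrus~\cite{Barrus14} called $d$ \emph{decisive} if all vertices of $P(d)$ are integral, and called the realizations of such a list \emph{decisive graphs}. His main theorem characterizes them by a forbidden configuration called a blossom, by a family $\B$ of forbidden induced subgraphs, and by a vertex partition like that of a split graph. The proof first rounds fractional vertices and shortens the resulting blossoms. It then passes to an indecomposable graph using Tyshkevich's theorem~\cite{Tyshkevich00}, treats five graphs of order five separately, and checks the remaining cases against a table of 24 degree sequences. The 2-switch theorem of Fulkerson, Hoffman, and McAndrew~\cite{FHM65} carries the conclusion from one realization to the others.

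We prove the same theorem without any of these steps. Like Barrus, we sort vertices by their neighbors in an induced $2K_2$. Our main observation is that the two edges of this $2K_2$ may be replaced by any perfect matching on the same four vertices, since membership in $\B$ depends only on degrees. With this freedom, five explicit blossoms determine the entire structure. We then deduce integrality of $P(d)$ directly from that structure, which closes a single cycle of implications. The only result we use without proof is the F\"oldes--Hammer characterization of split graphs, which~\cite{Barrus14} also uses.

Section~2 describes the vertices of $P(d)$, and Section~3 introduces blossoms. The main result, Theorem~\ref{thm:main}, is stated and proved in Section~4. In Section~5 we derive the numerical test for decisiveness, and in Section~6 we recover the table of forbidden sequences. Theorem numbers in~\cite{Barrus14} refer to the arXiv version of October 2013.

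We write $G[W]$ for the subgraph of $G$ induced by $W$, and $\overline G$ for the complement of $G$. Disjoint union and join are denoted by $+$ and $\vee$. A graph is \emph{$\mathcal F$-free} if none of its induced subgraphs is isomorphic to a member of $\mathcal F$, and it is \emph{split} if its vertex set is the union of a clique and an independent set. Parts of a partition may be empty. In a degree sequence, $t^{(r)}$ stands for $r$ copies of $t$.

\section{Extreme points of $P(d)$}

We begin with \cite[Theorem~2.1]{Barrus14}. The proof below is the standard argument for fractional matchings (see~\cite{Balinski65,Schrijver03}).

\begin{thm}\label{thm:vertices}
Let $h\in P(d)$, and let $F$ be the graph, without isolated vertices, formed by the pairs on which $h$ is not an integer. Then $h$ is a vertex of $P(d)$ if and only if $F$ is a disjoint union of odd cycles. In that case $h$ equals $1/2$ on every edge of $F$, and the number of cycles is even.
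\end{thm}

\begin{proof}
The point $h$ fails to be a vertex exactly when $h\pm z\in P(d)$ for some $z\ne0$. After scaling, this says that some nonzero weighting $z$ of the edges of $F$ sums to zero at every vertex. Since each $d_i$ is an integer, $F$ has no vertex of degree $1$. If $F$ is not $2$-regular, it therefore has more edges than vertices, and $z$ exists by linear algebra. If $F$ is $2$-regular, then $z$ must alternate in sign around each cycle, so it exists exactly when some cycle is even.

On a cycle of $F$, consecutive values of $h$ sum to $1$, so on an odd cycle they all equal $1/2$. Each odd cycle thus contributes an odd multiple of $1/2$ to the sum of the coordinates of $h$. That sum is the integer $\frac12\sum_i d_i$, so the number of cycles is even.
\end{proof}

\section{Blossoms}

For odd $k,\ell\ge3$, a \emph{$(k,\ell)$-blossom} in a graph consists of distinct vertices $v_1,\dots,v_k,w_1,\dots,w_\ell$ such that the pairs
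\[
v_1v_2,\ \dots,\ v_{k-1}v_k,\ v_kv_1,\quad v_1w_1,\quad w_1w_2,\ \dots,\ w_{\ell-1}w_\ell,\ w_\ell w_1
\]
alternate between edges and non-edges, starting with either. We write a $(3,3)$-blossom as $[s,t,u;\,v,p,q]$, meaning that
\[
st,\ uv,\ pq \text{ are edges} \quad\text{and}\quad us,\ ut,\ vp,\ vq \text{ are non-edges,}
\]
or the reverse. In the reverse case the blossom is a pair of disjoint induced three-vertex paths whose centers are nonadjacent.

The next lemma is the easy direction of \cite[Theorem~3.1]{Barrus14}, with the same proof. The converse will come from Theorem~\ref{thm:main}.

\begin{lem}\label{lem:halve}
If some realization of $d$ contains a $(k,\ell)$-blossom, then $d$ is not decisive.
\end{lem}

\begin{proof}
Let $\beta\in\{0,1\}$ be the value of $v_1w_1$ in the realization. Change it to $1-\beta$, and give the value $1/2$ to all pairs on the cycles $v_1\cdots v_kv_1$ and $w_1\cdots w_\ell w_1$. Both before and after the change, the altered pairs sum to $2-\beta$ at $v_1$ and at $w_1$, and to $1$ at every other vertex of the blossom. The result thus lies in $P(d)$, and it is a vertex by Theorem~\ref{thm:vertices}.
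\end{proof}

\section{Decisive graphs}

Let $\B$ consist of the graphs that have the same degree sequence as some six-vertex graph containing a $(3,3)$-blossom. Complementation preserves blossoms, so $\B$ is closed under complementation.

A \emph{decomposition} of a graph $G$ is a partition $V_1,V_2,V_3$ of its vertex set such that $V_1$ is independent, $V_2$ is a clique, and $V_3$ is joined to $V_2$ by all possible edges and to $V_1$ by none. These are the partitions studied in~\cite{Tyshkevich00}. Let $U$ be the graph formed by a triangle and a $4$-cycle sharing one vertex. We call the graphs
\[
U,\qquad \overline U,\qquad K_2+K_{1,m},\qquad (K_m+K_1)\vee 2K_1 \qquad (m\ge3)
\]
\emph{exceptional}. They come in complementary pairs, and their degree sequences are
\begin{equation}\label{eq:exceptional}
(4,2^{(5)}),\qquad (3^{(5)},1),\qquad (m,1^{(m+2)}),\qquad ((m+1)^{(m+2)},2).
\end{equation}
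The following statement combines Theorems~3.1 and~4.3 of~\cite{Barrus14}.

\begin{thm}[Barrus]\label{thm:main}
For a graphic list $d$, these conditions are equivalent:
\begin{enumerate}
\item[\textup{(1)}] $d$ is decisive.
\item[\textup{(2)}] No realization of $d$ contains a $(k,\ell)$-blossom, for any odd $k,\ell\ge3$.
\item[\textup{(3)}] No realization of $d$ contains a $(3,3)$-blossom.
\item[\textup{(4)}] All realizations of $d$ are $\B$-free.
\item[\textup{(5)}] Some realization of $d$ is $\B$-free.
\item[\textup{(6)}] Some realization $G$ of $d$ has a decomposition in which $G[V_3]$ is split, has at most five vertices, or is exceptional.
\item[\textup{(7)}] All realizations of $d$ have such a decomposition.
\end{enumerate}
\end{thm}

We need three lemmas. The first contains the main idea. Given a vertex set $C$, the \emph{trace} of a vertex outside $C$ is its set of neighbors in $C$.

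\begin{lem}\label{lem:pair}
Let $G$ be $\B$-free, let $C$ induce $2K_2$ in $G$, and let $x,y$ be distinct vertices outside $C$, with traces $X,Y$.
\begin{enumerate}
\item[\textup{(a)}] If $x$ and $y$ are adjacent, then $X\cup Y=C$.
\item[\textup{(b)}] If $x$ and $y$ are nonadjacent and $X,Y\neq\emptyset$, then $X=Y\ne C$.
\item[\textup{(c)}] If $X,Y\notin\{\emptyset,C\}$, then for some $a\in C$ each of $X,Y$ is $\{a\}$ or $C\setminus\{a\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Name the vertices of $C$ as $a,a',b,b'$ in any order, and replace the two edges of $G[C]$ by $aa'$ and $bb'$. This changes no degree in $G[C\cup\{x,y\}]$, so the resulting six-vertex graph has no blossom. In each case below we choose the names so as to contradict this.

(a) If $a\notin X\cup Y$, then $[x,y,a;\,a',b,b']$ is a blossom.

(b) If $X\ne Y$, then by symmetry we may take $a'\in X\setminus Y$ and $a\in Y$, and $[x,a',y;\,a,b,b']$ is a blossom. If $X=Y=C$, then $[a,b,x;\,y,a',b']$ is a blossom.

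(c) Say that a set \emph{separates} a pair if it contains exactly one of its members. We cannot divide $C$ into a pair separated by $X$ and a pair separated by $Y$. Otherwise we could take $a\in X$, $b\notin X$, $a'\in Y$, $b'\notin Y$, and $[x,a,b;\,b',y,a']$ would be a blossom.

A $2$-element set separates both pairs in two of the three pairings of $C$. If $|X|=|Y|=2$, some pairing would therefore serve for both $X$ and $Y$. So one of the sets, say $X$, is $\{a\}$ or $C\setminus\{a\}$ for some $a$. Then $X$ separates every pair containing $a$, so $Y$ separates no pair in $C\setminus\{a\}$. Hence $Y$ is also $\{a\}$ or $C\setminus\{a\}$.
\end{proof}

\begin{lem}\label{lem:structure}
Every $\B$-free graph $G$ has a decomposition in which $G[V_3]$ has at most five vertices or is exceptional.
\end{lem}

\begin{proof}
Suppose first that some set $C$ induces $2K_2$. Let $V_1$ and $V_2$ consist of the vertices with trace $\emptyset$ and trace $C$, respectively. Let $M$ consist of the other vertices outside $C$, and put $V_3=C\cup M$. By Lemma~\ref{lem:pair}(a), all neighbors of a vertex of $V_1$ lie in $V_2$. By~(b), all non-neighbors of a vertex of $V_2$ lie in $V_1$. Thus $V_1,V_2,V_3$ is a decomposition, and we are done if $|M|\le1$.

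Let $|M|\ge2$. By (c), there is a single $a\in C$ such that $M=M_1\cup M_3$, where the vertices of $M_1$ have trace $\{a\}$ and those of $M_3$ have trace $C\setminus\{a\}$. By (a), each of $M_1$ and $M_3$ is independent, and by (b) all edges between them are present. Let $aa'$ and $bb'$ be the edges of $G[C]$. If $M_3=\emptyset$, then $G[V_3]\cong K_2+K_{1,m}$ with $m=|M|+1\ge3$. If $(|M_1|,|M_3|)$ is $(1,1)$ or $(0,2)$, then $G[V_3]$ is $U$ or $\overline U$, respectively.

Otherwise $M$ contains distinct vertices $v,x,y$ with $v\in M_3$. Exchanging $x$ and $y$ if necessary, we may assume that $x\in M_1$ or $y\in M_3$. The set $\{a,a',x\}$ induces a path, with center $a$ if $x\in M_1$ and center $a'$ otherwise. The set $\{b,v,y\}$ induces a path, with center $b$ if $y\in M_3$ and center $v$ otherwise. The pair of centers is thus $ab$, $av$, or $a'b$, each of which is a non-edge. This is a blossom, a contradiction.

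If $G$ has an induced $C_4$, apply the above to $\overline G$ and exchange $V_1$ and $V_2$.

Finally, let $G$ be $\{2K_2,C_4\}$-free. This case is due to Bl\'azsik et al.~\cite{BHPT93}, and we include the argument. By the theorem of F\"oldes and Hammer~\cite{FH77}, every $\{2K_2,C_4,C_5\}$-free graph is split, and for a split graph we take $V_3=\emptyset$. So let $V_3$ induce a cycle $z_1z_2z_3z_4z_5z_1$. Suppose that some $w\notin V_3$ has both a neighbor and a non-neighbor in $V_3$; we may take these to be $z_1$ and $z_2$, respectively. Excluding $C_4$, $2K_2$, and $C_4$ in turn shows that $wz_3$ is a non-edge, $wz_4$ is an edge, and $wz_5$ is an edge. But then $wz_5$ and $z_2z_3$ form an induced $2K_2$. Hence every vertex outside $V_3$ has trace $\emptyset$ or $V_3$. Those of the first kind form an independent set $V_1$, since $G$ has no induced $2K_2$. Those of the second kind form a clique $V_2$, since $G$ has no induced $C_4$.
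\end{proof}

The third lemma is the count behind the classical criteria for graphic lists~\cite{EG60,FHM65}, applied to fractional realizations.

\begin{lem}\label{lem:rigid}
Let $G$ be a realization of $d$. Every partition $V_1,V_2,V_3$ of $[n]$ satisfies
\begin{equation}\label{eq:count}
\sum_{i\in V_2}d_i-\sum_{i\in V_1}d_i\le |V_2|(|V_2|-1)+|V_2||V_3|,
\end{equation}
with equality if and only if it is a decomposition of $G$. In that case every $h\in P(d)$ agrees with $G$ on all pairs, except possibly those inside $V_3$ and those joining $V_1$ to $V_2$.
\end{lem}

\begin{proof}
For $h\in P(d)$, let $h(A)$ and $h(A,B)$ denote the sums of $h$ over the pairs inside $A$ and the pairs joining $A$ to $B$. The left side of \eqref{eq:count} equals
\[
2h(V_2)+h(V_2,V_3)-2h(V_1)-h(V_1,V_3).
\]
This is at most the right side, with equality exactly when $h$ is $1$ on all pairs in the first two terms and $0$ on all pairs in the last two. Whether equality holds in \eqref{eq:count} does not depend on $h$, and $G$ is one choice of $h$.
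\end{proof}

We can now prove Theorem~\ref{thm:main}. The implication $(1)\Rightarrow(2)$ is Lemma~\ref{lem:halve}. The implications $(2)\Rightarrow(3)$, $(4)\Rightarrow(5)$, and $(7)\Rightarrow(6)$ are trivial. Lemma~\ref{lem:structure} gives both $(4)\Rightarrow(7)$ and $(5)\Rightarrow(6)$. Two implications remain.

\medskip
\noindent\emph{\textup{(3)} implies \textup{(4)}:} Suppose that $G$ realizes $d$ and $G[W]\in\B$. Some graph on $W$ has the same degree as $G[W]$ at each vertex and contains a $(3,3)$-blossom. Substituting it for $G[W]$ gives a realization of $d$ that violates (3).

\medskip
\noindent\emph{\textup{(6)} implies \textup{(1)}:} If $G[V_3]$ is split, move its independent set into $V_1$ and its clique into $V_2$, so that $V_3$ becomes empty. Suppose that $P(d)$ has a nonintegral vertex $h$. By Theorem~\ref{thm:vertices}, $h$ equals $1/2$ on two disjoint odd cycles. By Lemma~\ref{lem:rigid}, the nonintegral pairs not inside $V_3$ form a bipartite graph on $V_1\cup V_2$, so both cycles lie in $V_3$. Hence $|V_3|\ge6$, and the degree sequence $e$ of $G[V_3]$ appears in~\eqref{eq:exceptional}. By Lemma~\ref{lem:rigid} again, the restriction of $h$ to $V_3$ is a fractional realization of $e$. Replacing each value $h_{ij}$ by $1-h_{ij}$ if necessary, we may assume that $e$ is $(4,2^{(5)})$ or $(m,1^{(m+2)})$.

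In the first case the two cycles are triangles covering $V_3$. They have the same degree sum, namely $3$ plus the weight of the pairs joining them. But their degree sums must be $8$ and $6$.

In the second case the total weight is $m+1$, so the pairs avoiding the vertex of degree $m$ have total weight $1$. But one of the cycles avoids that vertex and has weight at least $3/2$.

Both cases are impossible, so $d$ is decisive. This proves Theorem~\ref{thm:main}.\qed

\section{Decisive sequences and Erd\H{o}s--Gallai equalities}

In this section $d_1\ge\dots\ge d_n$. For $0\le j\le n$, the $j$th inequality of Erd\H{o}s and Gallai~\cite{EG60} reads
\begin{equation}\label{eq:EG}
\sum_{i\le j}d_i\le j(j-1)+\sum_{i>j}\min\{j,d_i\}.
\end{equation}
Call $j$ \emph{tight} if equality holds. In particular, $0$ is tight.

\begin{thm}\label{thm:sequence}
Let $k$ be the largest tight index, and let $d^*$ list the numbers $d_i-k$ for which $i>k$ and $d_i>k$. Then $d$ is decisive if and only if $d^*$ has at most five terms or appears in \eqref{eq:exceptional}. Moreover, $d^*$ is empty if and only if $k=\max\{i:d_i\ge i-1\}$.
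\end{thm}

This is \cite[Theorem~5.1]{Barrus14}, with one correction. The arXiv version selects the terms with $d_i\ge k$, but the inequality must be strict. For example, $(1,1,1,1,0,0)$ is decisive and has $k=0$, and keeping all six terms would reject it.

The link between tight indices and decompositions comes from~\cite{Barrus13}. The part we need follows quickly from Lemma~\ref{lem:rigid}.

\begin{lem}\label{lem:tight}
Let $G$ be a realization of $d$. If $j$ is tight, then
\[
V_1=\{i>j:d_i\le j\},\qquad V_2=[j],\qquad V_3=\{i>j:d_i>j\}
\]
is a decomposition of $G$. Conversely, $|W_2|$ is tight for every decomposition $W_1,W_2,W_3$ of $G$.
\end{lem}

\begin{proof}
For the displayed partition, \eqref{eq:count} is a rearrangement of \eqref{eq:EG}. This proves both \eqref{eq:EG} and the first claim. For the converse, let $j=|W_2|$. Each vertex $i\notin W_2$ has exactly $\min\{j,d_i\}$ neighbors in $W_2$, so
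\[
\sum_{i\in W_2}d_i=j(j-1)+\sum_{i\notin W_2}\min\{j,d_i\}.
\]
Replacing $W_2$ by $[j]$ can neither decrease the left side nor increase the right side. Together with \eqref{eq:EG}, this shows that $j$ is tight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sequence}]
Let $G$ realize $d$, and take the decomposition of Lemma~\ref{lem:tight} with $j=k$. The graph $H=G[V_3]$ has degree sequence $d^*$, and in particular has no isolated vertex. If $d^*$ has at most five terms or appears in \eqref{eq:exceptional}, then $d$ is decisive by the proof that (6) implies (1), which in these cases uses only the degrees of $H$.

Conversely, let $d$ be decisive. Then $H$ is $\B$-free, so it has a decomposition $W_1,W_2,W_3$ as in Lemma~\ref{lem:structure}. Since $V_1\cup W_1,\ V_2\cup W_2,\ W_3$ is a decomposition of $G$, the maximality of $k$ forces $W_2=\emptyset$. Any vertex of $W_1$ would now be isolated in $H$, so $W_1=\emptyset$. Thus $H=H[W_3]$ has at most five vertices or is exceptional.

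Finally, let $\mu=\max\{i:d_i\ge i-1\}$. As $[k]$ is a clique, $k\le\mu$. If $k=\mu$, then $d_i<k$ for all $i>k$, so $d^*$ is empty. If $k<\mu$, then $d_{k+1}\ge k$. Were $V_3$ empty, the vertex $k+1$ of $V_1$ would be adjacent to all of $V_2$, and moving it into $V_2$ would show that $k+1$ is tight. So $d^*$ is nonempty.
\end{proof}

\section{Remarks}

Our proofs never list the members of $\B$, but the table in~\cite{Barrus14} is easily recovered. The operation in Lemma~\ref{lem:halve} turns a six-vertex graph with a blossom into two triangles labeled $1/2$, joined by an ordinary bipartite graph. It can be reversed starting from any pair that joins the triangles. Hence the degree sequences of $\B$ arise by adding $1$ to every degree of a spanning subgraph of $K_{3,3}$. The subgraphs with at most four edges give the following, where commas are omitted.
\[
\begin{array}{c|l|l}
\text{edges} & \text{degrees on the two sides} & \text{sequences of }\B\\ \hline
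0 & 000|000 & 111111\\
1 & 100|100 & 221111\\
2 & 110|110,\ 200|110 & 222211,\ 322111\\
3 & 111|111,\ 210|111, & 222222,\ 322221,\\
  & 210|210,\ 300|111 & 332211,\ 422211\\
4 & 211|211,\ 220|211, & 332222,\ 333221,\\
  & 220|220,\ 310|211 & 333311,\ 432221
\end{array}
\]
Taking complements in $K_{3,3}$ replaces each term $t$ in the last column by $5-t$ and gives twelve more sequences. These are exactly the 24 sequences of~\cite{Barrus14}.

Two other conclusions of that paper are immediate from condition (5) of Theorem~\ref{thm:main} and the last paragraph of the proof of Lemma~\ref{lem:structure}: decisive graphs are closed under taking induced subgraphs, and they include all $\{2K_2,C_4\}$-free graphs.

\end{document}
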